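\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{{\rm tr}}\newcommand{\la}{\lambda}
\newcommand{\C}{{\bf C}}\newcommand{\cO}{{\cal O}}\newcommand{\cA}{{\cal A}}
\begin{document}
\title{Completeness, Explicit Q-Operators and Positivity for the
Quantum Group Invariant Periodic t-J Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The quantum group invariant periodic t-J chain of length $L$ and its
$U_q(gl(m|n))$ generalizations are solved completely whenever $q^{2j}\neq1$
for $j=1,\dots,L$. The Baxter operators are finite sums of projectors in the
Hecke algebra. Each solution of a $q$-Wronskian equation gives exactly one
multiplet, whose wave function factorizes in a basis labelled by Young
tableaux. For $q=e^{i\gamma}$, $0<|\gamma|<\pi/L$, all solutions are simple,
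real and totally positive.
\end{abstract}

\newpage
The Bethe ansatz replaces an eigenvalue problem by algebraic equations, but it
does not say whether they account for all states. For the isotropic
supersymmetric t-J model the states were first counted under the string
hypothesis \cite{FK}. Proofs of completeness for rational chains came from the
Wronskian form of the equations. They are due to Mukhin, Tarasov and Varchenko
\cite{MTV} and, for $gl(m|n)$, to Chernyak, Leurent and Volin \cite{CLV}. For
trigonometric chains there are results with a generic twist \cite{TV} or with
generic inhomogeneities \cite{MN}. These do not cover the quantum group
invariant closed chains \cite{closed}, which are homogeneous and have no free
twist. The supersymmetric t-J chain of this type was introduced by Foerster
\cite{F}, who derived its nested Bethe equations and left completeness open.
Related models were studied in \cite{LF}, and Bethe subalgebras of the Hecke
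algebra in \cite{IK}.

More is known for the Gaudin model. Karp and Purbhoo \cite{KP} found explicit
elements of the group algebra of the symmetric group whose eigenvalues are the
Pl\"ucker coordinates of the solutions, and they deduced that these
coordinates are positive. Their elements were identified in \cite{KMT} with
coefficients of a master $T$-operator, a generating function of transfer
matrices which obeys bilinear identities and exists also for trigonometric
models \cite{master}.

In this paper we prove completeness for the chain of \cite{F} and for all its
$U_q(gl(m|n))$ versions, in a more explicit form than the rational theorem of
\cite{CLV}. There are four results, marked (A)--(D) below. In (A) the formula
of \cite{KP} is extended to the Hecke algebra, which gives the Baxter
operators without any twist or regularization. In (B) we construct a basis in
which every eigenvector is given by a product formula, also at the homogeneous
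point and for singular or coinciding Bethe roots. In (C) the positivity
theorem of \cite{KP} is extended to the $q$-Wronskian, on an arc of values of
$q$ which cannot in general be enlarged. In (D) we show that the transfer
matrix of \cite{F} by itself separates the multiplets. The use of polynomial
solutions of exchange relations together with a count of degrees follows
\cite{MTV,CLV}, and the idea of generating a basis with conserved charges is
taken from \cite{MN}.

We first fix the model. Let $L\geq2$, $t=q^2$ and
$[j]=(q^j-q^{-j})/(q-q^{-1})$. A site has $m$ states with $\epsilon_\alpha=1$
followed by $n$ states with $\epsilon_\alpha=-1$, and the t-J model is
$(m|n)=(2|1)$. The operator $g_j$, called $\hat R^+_j$ in \cite{F}, acts on
the sites $j,j+1$ by
\[
g|\alpha\alpha\rangle=\epsilon_\alpha q^{\epsilon_\alpha}|\alpha\alpha\rangle,\quad
g|\alpha\beta\rangle=|\beta\alpha\rangle,\quad
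g|\beta\alpha\rangle=|\alpha\beta\rangle+(q-q^{-1})|\beta\alpha\rangle
\quad(\alpha<\beta).
\]
The $g_j$ obey the braid relations and $g_j-g_j^{-1}=q-q^{-1}$, which define
the Hecke algebra $H_L$. The Hamiltonian is
\beq\label{ham}
{\cal H}=\sum_{j=1}^{L-1}h_j+G\,h_{L-1}G^{-1},\qquad h_j=q-g_j,\qquad
G=g_1^{-1}\cdots g_{L-1}^{-1}.
\eeq
Let $\tr_j$ be the trace over the site $j$ with the Markov weights
$K_\alpha=\epsilon_\alpha q^{1-\epsilon_\alpha-2\sum_{\beta<\alpha}\epsilon_\beta}$.
It satisfies
\beq\label{markov}
\tr_{j+1}\,g_j=q,\qquad \tr_{j+1}(g_j\,a\,g_j^{-1})=\tr_j\,a\quad(a\in H_j),
\eeq
where the second rule follows from the first and from
$H_j=H_{j-1}+H_{j-1}g_{j-1}H_{j-1}$. With inhomogeneities
$z=(z_1,\dots,z_L)$ the transfer matrix is
\beq\label{F}
F(u)=\tr_{L+1}\bigl[g_L\cdots g_1\,(z_1g_1^{-1}+ug_1)\cdots(z_Lg_L^{-1}+ug_L)\bigr].
\eeq
For the homogeneous chain, $z_i=1$, the transfer matrix of \cite{F} is
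$(-x)^LF(-x^{-2})$, and
\beq\label{energy}
{\cal H}=Lq+(q-q^{-1})F(-1)^{-1}F'(-1).
\eeq

If $t^j\neq1$ for $1\leq j\leq L$, then $H_L$ is semisimple and the space of
states is \cite{SW}
\beq\label{sw}
(\C^{m|n})^{\otimes L}=\bigoplus_{|\la|=L,\ \la_{m+1}\leq n}S^\la\otimes M_\la .
\eeq
The Hecke algebra acts on the Specht modules $S^\la$. The quantum supergroup
acts on the $M_\la$, irreducibly for generic $q$, and we call a subspace
$\Psi\otimes M_\la$ a multiplet. The module $S^\la$ has a basis $v_\tau$
labelled by the $f^\la$ standard tableaux of shape $\la$, in which \cite{Wen}
\beq\label{semi}
g_iv_\tau=\frac{q^a}{[a]}\,v_\tau+\frac{[a+1]}{[a]}\,v_{s_i\tau}.
\eeq
Here $s_i$ exchanges $i$ and $i+1$, nonstandard tableaux count as zero, and
$a$ is the content of the box of $i+1$ minus that of the box of $i$. The
content $c(\square)$ is the column index minus the row index, and
$\eta(\square)$ will denote the hook length. When we work in a single $S^\la$
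we assume only
\beq\label{adm}
t^j\neq1\quad(1\leq j\leq d),
\eeq
where $d\leq L$ is the largest hook length of $\la$. Then (\ref{semi}) is well
defined and irreducible. For $|\mu|=k$ let $e_\mu$ be the central idempotent
of $H_k$. On $S^\la$ it projects onto those $v_\tau$ for which the diagram
$\tau_k$ filled by $1,\dots,k$ equals $\mu$. We use this as its definition for
all $q$ in (\ref{adm}), so that identities proved for generic $q$ extend by
continuity.

Next we introduce the basic operators. For a set of sites
$X=\{i_1<\dots<i_k\}$ and a central element $e$ of $H_k$ put
\[
e_X=b_X\,e\,b_X^{-1},\qquad
b_X=(g_{i_1-1}\cdots g_1)(g_{i_2-1}\cdots g_2)\cdots(g_{i_k-1}\cdots g_k).
\]
If $i\in X$ and $i+1\notin X$, then $g_ib_X=b_{s_iX}$. If $s_iX=X$, then
$g_ib_X=b_Xg_j$ with $j\neq k$. Hence
\beq\label{move}
g_i\,e_X=e_{s_iX}\,g_i\qquad\mbox{if $i\in X$ or $i+1\notin X$.}
\eeq
For every partition $\mu$ we define
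\beq\label{P}
P_\mu(z)=\sum_{|X|=|\mu|}(e_\mu)_X\prod_{i\notin X}z_i .
\eeq
On $S^\la$ we have $P_\la=1$, and $P_\mu=0$ unless $\mu\subseteq\la$. Since
the central idempotents of $H_k$ add up to $1$,
\beq\label{sum}
\sum_\mu u^{|\mu|}P_\mu=W(u),\qquad W(u)=\prod_{i=1}^L(u+z_i)=\sum_kW_ku^k .
\eeq

The transfer matrix is linear in these operators. To see this, expand the
product in (\ref{F}) into words $w_X$, where $X$ is the set of factors from
which $ug_i$ is chosen. The braid relations give $g_iw_X=w_{s_iX}g_i$ for
$i\in X$, $i+1\notin X$, so it suffices to take $X=\{1,\dots,k\}$. By
(\ref{markov}) the trace of this word is $\tr_{k+1}J_{k+1}$, where $J_1=1$ and
$J_{i+1}=g_iJ_ig_i$. Again by (\ref{markov}),
$\tr_{i+1}J_{i+1}=\tr_iJ_i+(t-1)J_i$. The Jucys--Murphy element $J_i$
multiplies $v_\tau$ by $t^c$, where $c$ is the content of the box of $i$.
Therefore
\beq\label{FP}
F(u)=\sum_\mu u^{|\mu|}\Bigl(1+(t-1)\sum_{\square\in\mu}t^{c(\square)}\Bigr)P_\mu .
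\eeq
The first $1$ is the value of $\sum_\alpha K_\alpha$ for the t-J model. For
other $(m|n)$ the operator $F(u)$ differs from (\ref{FP}) by a constant
multiple of $W(u)$, which we drop.

We now turn to the relations among the $P_\mu$. For partitions with at most
$N$ rows let $a_\mu(u_1,\dots,u_N)=\det(u_j^{\mu_i+N-i})$. Commuting
quantities $\Delta_\mu$ satisfy the Pl\"ucker relations of rank $N$ if
$\Omega=\sum\Delta_\mu a_\mu$ obeys
\beq\label{pl}
\sum_{j=0}^N(-1)^j\,\Omega(u_0,\dots,\widehat{u_j},\dots,u_N)\,
\Omega(u_j,u'_2,\dots,u'_N)=0 .
\eeq
These are the quadratic relations among the maximal minors of a matrix with
$N$ rows.

\medskip\noindent
(A) {\it The operators $P_\mu(z)$ commute, and the operators
$P_\mu\prod_{\square\in\mu}[\eta(\square)]$ satisfy the Pl\"ucker relations of
every rank.}

\medskip
To prove this we may take $q$ and $z$ generic. The relations of rank $N$
contain those of lower rank, so we may take $N\geq L$. Let $2\rho_i=N+1-2i$,
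let $s_\mu$ be the Schur polynomial, and recall \cite{Mac} that
\beq\label{qdim}
D_\mu:=s_\mu(q^{2\rho})=\prod_{\square\in\mu}\frac{[N+c(\square)]}{[\eta(\square)]}.
\eeq
Multiplying $\Delta_\mu$ by $\prod[N+c(\square)]$ amounts, up to a common
factor, to the rescaling $u^l\to[1][2]\cdots[l]\,u^l$ of the monomials, which
preserves (\ref{pl}). So we have to prove (\ref{pl}) for
\beq\label{Om}
\Omega=\sum_\mu D_\mu^{-1}P_\mu\,a_\mu .
\eeq

Let $V_\nu$ be the irreducible $U_q(gl(N))$-module of highest weight $\nu$,
let $V=V_{(1)}$, and let $\check R$ be the braiding, with
$\check R_{V,V}=g$. The algebra $H_L$ acts faithfully on $V^{\otimes L}$. The
evaluation module $E_\nu(a)$ of $U_q(\widehat{gl}(N))$ is $V_\nu$ with the Lax
operator
\[
{\cal L}(y)=\frac{\check R_{V_\nu,V}^{-1}+ay\,\check R_{V,V_\nu}}{1+ay}\,:\
V\otimes V_\nu\to V_\nu\otimes V .
\]
We use two known facts. First, the classes of these modules commute in the
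Grothendieck ring and obey the Cherednik--Bazhanov--Reshetikhin formula
\cite{CBR}
\beq\label{cbr}
[E_\nu(a)]=\det\bigl([E_{(\nu_i-i+j)}(at^{1-j})]\bigr)_{i,j=1}^N ,
\eeq
where $E_{(k)}=0$ for $k<0$. In the present normalization it is the
Jacobi--Trudi form of the tableau sum for the $q$-character \cite{FM}. Second,
the quantum trace over $V_\nu$ of
$\check R_{V_\nu,V_\mu}\check R_{V_\mu,V_\nu}$ is the scalar
$s_\nu(q^{2(\mu+\rho)})$ \cite{BK}.

For a subquotient $E$ of a tensor product of evaluation modules, let $T(E)$ be
the quantum trace over $E$ of
$\check R_{E,V^{\otimes L}}\,{\cal L}_1(u/z_1)\cdots{\cal L}_L(u/z_L)$, for a
fixed generic $u$. It is additive on exact sequences. Moreover
$T(E\otimes E')=T(E')T(E)$, because the trace over $E'$ produces the
intertwiner $T(E')$, which passes through $\check R_{E,V^{\otimes L}}$ by
naturality. Thus the $T(E_\nu(a))$ commute and obey (\ref{cbr}).

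Now expand $T_\nu(u):=W(u)T(E_\nu(1))$ as we expanded (\ref{F}). The term
labelled by $X$ is the conjugate by $b_X$ of the term labelled by
$\{1,\dots,k\}$, in which the auxiliary line encircles the first $k$ sites.
By the second fact,
\beq\label{T}
T_\nu(u)=\sum_\mu u^{|\mu|}s_\nu(q^{2(\mu+\rho)})P_\mu .
\eeq
The determinant $S_{\mu\nu}=\det(q^{2(\mu_i+\rho_i)(\nu_j+\rho_j)})$ is
symmetric in $\mu,\nu$, and
$s_\nu(q^{2(\mu+\rho)})=S_{\mu\nu}/S_{\mu\emptyset}$. Substitution in
(\ref{Om}) gives
\beq\label{OT}
\Omega(uq^{2(\nu+\rho)})=S_{\emptyset\emptyset}\,u^{N(N-1)/2}q^{(N-1)|\nu|}\,T_\nu(u).
\eeq
The arguments on the left are $uq^{1-N}t^{l_i}$, with $l_i=\nu_i+N-i$. By
(\ref{cbr}) the right side is a scalar independent of $\nu$ times
$\det A_j(l_i)$, where the operators
$A_j(l)=q^{(N-1)l}T(E_{(l-N+j)}(t^{1-j}))$ commute. By antisymmetry this holds
for all integers $l_1,\dots,l_N\geq0$. The values of the polynomial $\Omega$
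on this grid therefore commute and satisfy (\ref{pl}). The grid is Zariski
dense, and (A) follows.

As a check, take $\la=(2,1)$. The only nontrivial relation is
$[2]^2P_{(2)}P_{(1,1)}=[3](z_1z_2+z_1z_3+z_2z_3)$, and it is the
Cayley--Hamilton identity for the $2\times2$ matrix $P_{(1,1)}$.

We are ready for the eigenvalue problem. Fix $\la$, let $N$ be its number of
rows, and put $d_i=\la_i+N-i$, so that $d_1=d$. Consider the polynomials
\beq\label{p}
p_i(u)=u^{d_i}+\sum_{l<d_i,\ l\notin\{d_1,\dots,d_N\}}p_{il}\,u^l,
\qquad i=1,\dots,N,
\eeq
which contain $L$ unknown coefficients. The Bethe equations in Wronskian form
are
\beq\label{wr}
\det\bigl(p_i(uq^{N+1-2j})\bigr)_{i,j=1}^N
=S_{\emptyset\emptyset}D_\la\,u^{N(N-1)/2}\,W(u).
\eeq
Define the minors $\Delta_\mu$ by
$\det p_i(u_j)=\sum_{\mu\subseteq\la}\Delta_\mu a_\mu$, and put
$\pi_\mu=D_\mu\Delta_\mu/D_\la$. These $D_\mu$ and $S_{\emptyset\emptyset}$
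are finite and nonzero by (\ref{adm}). Then (\ref{wr}) reads
\[
\theta_k:=\sum_{|\mu|=k}\pi_\mu=W_k,\qquad k=0,\dots,L-1 .
\]
The polynomial ring $\cO=\C[p_{il}]$ is the coordinate ring of a Schubert
cell. It is generated by the $\Delta_\mu$ subject to (\ref{pl}),
$\Delta_\la=1$, and $\Delta_\mu=0$ for $\mu\not\subseteq\la$. By (A) and
(\ref{sum}), the substitution $\pi_\mu\to P_\mu(z)$ is therefore a
homomorphism $a\to a(P)$ from $\cO$ to the operators on $S^\la$, and it sends
$\theta_k$ to $W_k$.

Call $k$ a descent of $\tau$ if $k+1$ lies in an earlier row than $k$, and put
\beq\label{m}
m_\tau=\prod_{k\ {\rm descent\ of}\ \tau}\pi_{\tau_k}.
\eeq
These $f^\la$ monomials form a basis of $\cO$ over
$\C[\theta]=\C[\theta_0,\dots,\theta_{L-1}]$. This is an instance of the
construction of Garsia and Baclawski \cite{Gar}, and we include the argument.
Grade $\cO$ by $\deg\pi_\mu=L-|\mu|$, and call $\sum(L-|\mu|)^2$ the height of
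a monomial $\prod\pi_\mu$. If neither of $\mu,\nu$ contains the other, the
straightening law \cite{DEP} writes $\pi_\mu\pi_\nu$ as a combination of
products $\pi_\alpha\pi_\beta$ of the same degree with
$\alpha\subseteq\mu\cap\nu$. These have larger height. In each degree the
height is bounded, so to show that the $m_\tau$ span $\cO/(\theta)$ we may
discard all monomials with two incomparable factors. The relation
$\pi_\mu\theta_{|\mu|}=0$ then removes repeated factors. There remain the
products $\pi_C$ over chains $C$ of distinct proper subdiagrams of $\la$.

Number the boxes of $\la$ row by row. Read a tableau as the sequence of boxes
occupied by $1,2,\dots,L$, and order the tableaux lexicographically. Let
$\tau(C)$ be the first tableau that passes through all members of $C$. It adds
boxes in increasing order between these members, so its descents occur at a
subchain $C_0\subseteq C$, and $\tau(C_0)=\tau(C)$. If $C_0=C$, then
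$\pi_C=m_{\tau(C)}$. Otherwise the relation
$\pi_{C_0}\prod_{\mu\in C\setminus C_0}\theta_{|\mu|}=0$ expresses $\pi_C$
through other chains $C'\supseteq C_0$ whose members have the same sizes as
those of $C$. For these $\tau(C')>\tau(C)$. By descending induction the
$m_\tau$ span $\cO/(\theta)$, and hence they span $\cO$ over $\C[\theta]$.

The $\theta_k$ are algebraically independent, since the $W_k$ are. The degrees
$d_i-l$ of the $p_{il}$ are the hook lengths of $\la$, so $\cO$ has rank
$L!/\prod\eta(\square)=f^\la$ over $\C[\theta]$. Thus the $m_\tau$ are a
basis, and
$\sum_\tau x^{\deg m_\tau}=\prod_{k=1}^L(1-x^k)/\prod(1-x^{\eta(\square)})$.
Put $n(\la)=\sum(i-1)\la_i$, and let $\la'$ be the transposed diagram.
Differentiating at $x=1$ and using $\sum\eta(\square)=n(\la)+n(\la')+L$, we get
\beq\label{deg}
\sum_\tau\bigl(n(\la)+\deg m_\tau\bigr)
=\frac{f^\la}{2}\Bigl[\binom L2+n(\la)-n(\la')\Bigr]=\kappa\binom L2 .
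\eeq
Here $\kappa$ is the rank of $h_i$ on $S^\la$. It does not depend on $q$,
because $h_i/[2]$ is a projector. The last equality is Frobenius' formula
\cite{Mac} for the character $f^\la-2\kappa$ of a transposition.

We also need a reference covector. The operators
$(qz_i-q^{-1}z_{i+1})(z_i-z_{i+1})^{-1}(1-s_i)$ represent the $h_i$ on
$\C[z]$ \cite{Lus}. Let $\phi(z)$ be a nonzero $H_L$-homomorphism from $S^\la$
to the homogeneous polynomials of degree $n(\la)$. At $q=1$ it is given by the
Specht polynomials, and it exists near $q=1$ by semisimplicity. It solves a
linear system whose coefficients are rational in $q$ and regular on
(\ref{adm}), so it exists for all these $q$. With
$B_i=z_{i+1}g_i-z_ig_i^{-1}$, the homomorphism property is equivalent to
\beq\label{ex}
\phi(s_iz)\,B_i=(qz_{i+1}-q^{-1}z_i)\,\phi(z).
\eeq
The quadratic Hecke relation gives, for any operator $e$,
\[
B_i\,(z_{i+1}e+z_i\,g_ieg_i^{-1})=(z_ie+z_{i+1}\,g_ieg_i^{-1})\,B_i .
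\]
Together with (\ref{move}) this shows that $B_iP_\mu(z)=P_\mu(s_iz)B_i$. Hence
all the covectors
\beq\label{cov}
\langle\tau|=\phi(z)\,m_\tau(P)
\eeq
obey (\ref{ex}). Their determinant $Z(z)$, in any fixed basis of $S^\la$, is
\beq\label{det}
Z(z)={\rm const}\cdot\prod_{i<j}(qz_i-q^{-1}z_j)^\kappa,\qquad{\rm const}\neq0 .
\eeq

Indeed, suppose first that $Z$ vanishes identically. Choose a relation
$\sum r_\tau(z)\langle\tau|=0$ whose coefficients are rational functions, with
as few terms as possible and one coefficient equal to $1$. By (\ref{ex}) the
$r_\tau(s_iz)$ give another such relation, so the $r_\tau$ are symmetric.
Clearing denominators, we obtain $\phi\,a(P)=0$ for some $a\in\cO$, and
$a\neq0$ because the $m_\tau$ are a basis. As $\cO$ is a domain which is
finite over $\C[\theta]$, the element $a$ divides a nonzero element of
$\C[\theta]$. The latter acts as a nonzero scalar polynomial in $z$, which
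contradicts $\phi\neq0$. So $Z\neq0$.

Next, $B_i$ has the eigenvalue $qz_i-q^{-1}z_{i+1}$ with multiplicity
$\kappa$, and its other eigenvalue is $qz_{i+1}-q^{-1}z_i$. Taking
determinants in (\ref{ex}), we see that $Z$ divided by the product in
(\ref{det}) is a symmetric rational function. A pole on $z_j=tz_i$, $i<j$,
would imply a pole on $z_i=tz_j$, where there is none because $t^2\neq1$. The
ratio is therefore a polynomial. It has degree zero by (\ref{deg}), which
proves (\ref{det}).

Now give $z$ numerical values with $z_j\neq tz_i$ for $i<j$. The algebra
$\cA=\cO/(\theta_k-W_k)$ of the equations (\ref{wr}) has the basis $m_\tau$.
By (\ref{det}), the map which sends $\Psi\in S^\la$ to the linear form
$a\to\phi\,a(P)\Psi$ is an isomorphism of $\cA$-modules from $S^\la$ to
$\cA^*$. The eigenvectors in $\cA^*$ are the multiples of the homomorphisms
$\cA\to\C$, that is, of the evaluations at solutions. We have proved:

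\medskip\noindent
(B) {\it Assume (\ref{adm}) and $z_j\neq tz_i$ for $i<j$, as holds for the
homogeneous chain. The covectors (\ref{cov}) form a basis. The common
eigenvectors of the $P_\mu$ in $S^\la$, up to scale, are in bijection with the
solutions of (\ref{wr}), and they are given by
\beq\label{wave}
P_\mu\Psi=\pi_\mu\Psi,\qquad
\langle\tau|\Psi\rangle=\prod_{k\ {\rm descent\ of}\ \tau}\pi_{\tau_k}.
\eeq
The multiplicity of a solution is the dimension of its generalized eigenspace,
and these multiplicities add up to $f^\la$.}

\medskip
The vector (\ref{wave}) never vanishes, since its component along the first
tableau is $1$. On an arc of the unit circle we can say more.

\medskip\noindent
(C) {\it Let $q=e^{i\gamma}$ with $0<|\gamma|<\pi/d$, and let the $z_i$ be
real and nonzero. Then (\ref{wr}) has $f^\la$ distinct solutions, and all are
real. If all $z_i>0$, every solution is totally positive: $\Delta_\mu>0$ for
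all $\mu\subseteq\la$.}

\medskip
For the additive discrete Wronskian, reality was proved in \cite{MTVreal}. Our
proof adapts the argument of \cite{KP} for $q=1$. We have $[j]>0$ for
$1\leq j\leq d$, so a rescaling of the $v_\tau$ makes the $h_i$ real symmetric
\cite{Wen}. Then the $g_i$ are unitary and the $(e_\mu)_X$ are orthogonal
projectors. The $P_\mu$ are thus commuting Hermitian operators. Since $t$ is
not real, (B) applies, and it gives $f^\la$ distinct real solutions.

If all $z_i>0$, then $P_\mu\geq0$, and its kernel is the common kernel of the
$(e_\mu)_X$. By (\ref{move}) and $g_i=g_i^{-1}+q-q^{-1}$, this kernel is a
submodule of the irreducible module $S^\la$. It is proper when
$\mu\subseteq\la$, so it is zero. Hence $\pi_\mu>0$, and (C) follows because
$D_\mu>0$.

For the homogeneous chain, the discriminant
$\det\bigl(\tr\,m_\tau(P)m_{\tau'}(P)\bigr)$ of $\cA$ and the determinants
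$\det P_\mu$, $\mu\subseteq\la$, are rational functions of $q$ with rational
coefficients. By (C) they are not zero. So for every $q$ outside a finite set
of algebraic numbers there are exactly $f^\la$ distinct solutions, and none of
their minors $\Delta_\mu$, $\mu\subseteq\la$, vanishes.

So far we have used all the $P_\mu$. The transfer matrix (\ref{F}) already
carries the same information.

\medskip\noindent
(D) {\it Assume (\ref{adm}) and $z_i\neq tz_j$ for all $i,j$, as holds for the
homogeneous chain. On $S^\la$ the coefficients of $F(u)$ generate $\cA$. If
$t^j\neq1$ for $1\leq j\leq L$, then each common eigenspace of the $F(u)$ in
(\ref{sw}) is a single multiplet $\Psi\otimes M_\la$, with $\Psi$ given by
(\ref{wave}).}

\medskip
We use fusion at the inhomogeneities, as in \cite{MN}. For any $N$ not smaller
than the number of rows of $\la$, define $T_j=T_{(1^j)}$ on $S^\la$ by
(\ref{T}). Then $T_0=W$, and comparison with (\ref{FP}) gives
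\beq\label{TF}
q^{N-1}T_1(u)=t^{N-1}F(u)+(1+t+\dots+t^{N-2})W(u).
\eeq
Let $\xi_a=uq^{N+1-2a}$ for $a=0,\dots,N+1$, and let $\Omega_{ab}$ be the
value of $\Omega$ at these points with $\xi_a$ and $\xi_b$ omitted. A special
case of (\ref{pl}) is
\[
\Omega_{0,j+1}\Omega_{1,N+1}-\Omega_{0,1}\Omega_{j+1,N+1}
=\Omega_{0,N+1}\Omega_{1,j+1}.
\]
Our hypothesis includes $W(0)\neq0$, so (\ref{OT}) turns this into
\beq\label{fus}
T_1(u)\,T_j(u/t)\equiv W(u/t)\,T_{j+1}(u)\pmod{W(u)},\qquad1\leq j<N .
\eeq
This holds for generic $q$, and then on (\ref{adm}) by continuity. The
polynomials $W(u/t)$ and $W(u)$ are coprime, $T_{j+1}(0)$ is a scalar
independent of $\la$, and $\deg T_{j+1}\leq L$. Thus (\ref{fus}) determines
$T_{j+1}$ from $T_1$ and $T_j$. All $T_j$ therefore have their coefficients in
the subalgebra $\cA'$ generated by $F$.

Take $N$ equal to the number of rows. Expanding a determinant with a repeated
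row and using (\ref{OT}), we find in $\cA[u]$
\[
\sum_{j=0}^N(-1)^jq^{(N-1)j}\,T_j(u)\,p_i(\xi_j)=0 .
\]
The coefficient of $u^{L+l}$ is $q^{(N+1)l}\prod_k(1-t^{d_k-l})\,p_{il}$ plus
an $\cA'$-linear combination of the higher coefficients of $p_i$. For the
values of $l$ in (\ref{p}) the product is nonzero by (\ref{adm}). By
descending induction on $l$, all $p_{il}$ lie in $\cA'$, so $\cA'=\cA$.

To compare different $\la$, take $N=L$. By (\ref{fus}) the eigenvalue of $F$
determines the coefficients of $u^L$ in all $T_j$, and hence the multiset
$\{t^{\la_i-i}\}_{i\leq L}$. If $t$ has infinite order, this determines $\la$.
If $t$ has order $\ell>L$, it determines the $\ell$-core of $\la$ \cite{Mac},
which is $\la$ itself. This proves (D).

Finally we recover the nested Bethe ansatz. Let $\omega_a(u)$ be the
determinant in (\ref{wr}) formed with the last $r=N-a$ polynomials
$p_{a+1},\dots,p_N$, with $r$ in place of $N$. Write
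$\omega_a\propto u^{r(r-1)/2}Q_a(u)$ with $Q_a$ monic. Then $Q_0=W$ and
$\deg Q_a=\la_{a+1}+\dots+\la_N$. The coefficient matrix of (\ref{p}) is block
triangular, so
\beq\label{Q}
Q_a(u)\propto\sum_{\mu\subseteq(\la_{a+1},\dots,\la_N)}u^{|\mu|}\,
s_\mu(q^{r-1},q^{r-3},\dots,q^{1-r})\,
\frac{\pi_{(\la_1,\dots,\la_a,\mu)}}{D_{(\la_1,\dots,\la_a,\mu)}} .
\eeq
Replacing $\pi$ by the operators (\ref{P}) gives the Baxter operators of all
levels.

Let $\Lambda_a(u)$ be the polynomial (\ref{FP}) with each $P_\mu$ replaced by
the coordinate $\pi_\mu$ of the shorter system $p_{a+1},\dots,p_N$. Thus
$\Lambda_0$ is the eigenvalue of $F$. We put $Q_a=\Lambda_a=1$ for $a\geq N$.
Let $\omega_a^+$ be $\omega_a$ with its first argument $uq^{r-1}$ replaced by
$uq^{r+1}$. By (\ref{OT}) and (\ref{TF}),
\[
\omega_a^+/\omega_a=t^{r-1}\Lambda_a/Q_a+1+t+\dots+t^{r-2}.
\]
For $r\geq2$ the three-term identity between minors of sizes $r$ and $r-1$ is
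\[
\omega_a^+(u)\,\omega_{a+1}(qu)
=\omega_a(tu)\,\omega_{a+1}(u/q)+\omega_a(u)\,\omega_{a+1}^+(qu).
\]
Combining the two, we obtain
\beq\label{rec}
\Lambda_a(u)Q_{a+1}(qu)=Q_a(tu)Q_{a+1}(u/q)
+t^{-1}Q_a(u)\bigl[\Lambda_{a+1}(qu)-Q_{a+1}(qu)\bigr].
\eeq
For $r\leq1$ this says $\Lambda_a(u)=Q_a(tu)$, which is immediate from
(\ref{FP}).

In the t-J model $\la_3\leq1$, so only single columns contribute to
$\Lambda_2$. Then (\ref{FP}) gives
$\Lambda_2(u)-Q_2(u)=t[Q_2(u)-Q_2(u/t)]$, and two steps of (\ref{rec}) yield
\beq\label{Lam}
\Lambda_0(u)=W(tu)\frac{Q_1(u/q)}{Q_1(qu)}
+t^{-1}W(u)\frac{Q_2(u)}{Q_2(tu)}\Bigl(\frac{Q_1(q^3u)}{Q_1(qu)}-1\Bigr).
\eeq
Put $z_i=1$, $u=-x^{-2}$, $Q_1(qu)\propto\prod(1+ux_i^2)$ and
$Q_2(tu)\propto\prod(1+uy_j^2)$. Then $(-x)^L\Lambda_0$ is precisely the
eigenvalue found in \cite{F}. By (\ref{Q}), $Q_a(0)$ is a nonzero multiple of
$\pi_{(\la_1,\dots,\la_a)}$. So the Bethe roots $x_i,y_j$ are finite and
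nonzero on the arc of (C), and for all but finitely many $q$.

Call a pair $Q_1,Q_2$ regular if their respective zeros $v,w$ are simple and
the numbers $W(q^{\pm1}v)$, $Q_1(t^{\pm1}v)$, $Q_2(q^{\pm1}v)$,
$Q_2(t^{\pm1}w)$ are nonzero. For a regular pair, the vanishing of the right
side of (\ref{rec}) at the zeros of $Q_{a+1}(qu)$, $a=0,1$, reads
\beq\label{bae}
t\,\frac{W(qv)}{W(v/q)}\,\frac{Q_1(v/t)}{Q_1(tv)}\,\frac{Q_2(qv)}{Q_2(v/q)}=-1,
\qquad\frac{Q_1(qw)}{Q_1(w/q)}=1 .
\eeq
These are the nested Bethe equations of \cite{F}.

Conversely, if $q$ is not a root of unity, every regular solution of
(\ref{bae}) with $\deg Q_1=L-\la_1$ and $\deg Q_2=L-\la_1-\la_2$ comes from
(\ref{wr}) (compare \cite{LT}). For a single column the Wronskian equation is
linear, and it determines $p_3,\dots,p_N$ from $Q_2$. Suppose that
$p_{a+2},\dots,p_N$ have been found, and consider the linear map
$p_{a+1}\to u^{-r(r-1)/2}\omega_a$ on all polynomials. It sends a polynomial
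of degree $l\notin\{d_{a+2},\dots,d_N\}$ to one of degree exactly
$l-r+1+\deg Q_{a+1}$, and it kills $p_{a+2},\dots,p_N$. Its image therefore
has codimension $\deg Q_{a+1}$. By the three-term identity, every polynomial
in the image, put in place of $Q_a$, makes the right side of (\ref{rec})
vanish at the zeros of $Q_{a+1}(qu)$. These conditions are independent,
because by regularity each involves a value $Q_a(tu)$ which occurs in no
other. So they characterize the image, and (\ref{bae}) provides $p_2$ and then
$p_1$, of the required degrees.

As an example take $\la=(L-1,1)$, so that $d=L$, with $z_i=1$ and
$q=e^{i\gamma}$. Here $Q_1=u+\Delta_{(L-1)}$, and (\ref{bae}) becomes
$W(qv)=W(v/q)$. Its solutions are
\[
\Delta_{(L-1)}=\frac{\sin(\pi j/L)}{\sin(\pi j/L+\gamma)},\qquad j=1,\dots,L-1 .
\]
The last one is negative for $\gamma$ slightly above $\pi/L$. The bound
$\pi/d$ for total positivity in (C) therefore cannot be improved in general.

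In summary, if $q^{2j}\neq1$ for $1\leq j\leq L$, every eigenvalue of the
transfer matrix of the periodic t-J chain has the Bethe form (\ref{Lam}). It
belongs to exactly one solution of (\ref{wr}) and to exactly one multiplet,
with wave function (\ref{wave}) and energy given by (\ref{energy}). The
multiplet has dimension $2L+1$ for $\la=(L)$ and $4(\la_1-\la_2+1)$ otherwise.
Counted with multiplicity, the solutions account for all $3^L$ states. For
$0<|\gamma|<\pi/L$, and for all but finitely many complex $q$, the
multiplicities are one and the multiplets span the space of states.

Two questions are not settled here. We have not shown that all solutions are
regular for generic $q$, nor that the products of creation operators used in
\cite{F} are always nonzero; formula (\ref{wave}) needs neither property. If
$q^2$ is a root of unity of order $\ell\leq L$, our results apply to the
modules $S^\la$ with $d<\ell$, and the other sectors remain to be treated.

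\newpage
\end{document}
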